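\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\F}{\mathcal{F}}

\begin{document}
\title{Rounding Fractional Matchings and Common Independent Sets with Small Loss in Every Color Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fair rounding problem. The common ground set of two matroids is divided into $m$ color classes, every element has a weight in $[0,1]$, and a fractional common independent set is given. We look for a common independent set that keeps the fractional weight of every class, up to a small additive loss. The best known bounds on this loss are $O(m)$ and $O(\log N)$, where $N$ is the number of elements, and this is so even for bipartite matchings.

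We prove that a loss of less than $3$ is always possible for bipartite $b$-matchings and, more generally, for any two strongly base orderable matroids. No constant below $2$ is possible. For these matroids, the result comes within one element of the fair representation conjecture of Aharoni, Berger, Kotlar and Ziv. For $b$-matchings it answers a question of Balasubramanian, Kalyanasundaram and Velauthapillai. For two arbitrary matroids we reduce the loss to $O(\log m)$. Lastly, we obtain loss $6$ for $b$-matchings in general graphs and for stable sets in claw-free graphs.
\end{abstract}

\section{Introduction}
An instance of the \emph{fair rounding problem} consists of two matroids $M_1,M_2$ on a finite set $E$, a partition of $E$ into color classes $E_1,\dots,E_m$, and a weight $w_e\in[0,1]$ for each $e\in E$. We write $r_j$ for the rank function of $M_j$, and $x(S)=\sum_{e\in S}x_e$. The weight of class $c$ in a vector $x$ is
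\[
W_c(x)=\sum_{e\in E_c}w_ex_e .
\]
Sets are identified with their incidence vectors, and a vector indexed by a subset of $E$ is extended by zeros.

Suppose that class $c$ asks for weight at least $b_c$. A common independent set that meets all requests is a solution of the following integer program.
\begin{alignat}{2}
W_c(x)&\geq b_c,&\qquad&c=1,\dots,m,\label{eq:color}\\
x(S)&\leq r_j(S),&&\forall S\subseteq E,\ j=1,2,\label{eq:rank}\\
x_e&\in\{0,1\},&&\forall e\in E.\label{eq:binary}
\end{alignat}
Its LP-relaxation has $x\geq0$ in place of (\ref{eq:binary}). The vectors $x\geq 0$ that satisfy (\ref{eq:rank}) for a given $j$ form the independence polytope $P(M_j)$. By Edmonds' theorem \cite{Edmonds}, $P(M_1)\cap P(M_2)$ is the convex hull of the common independent sets. Adding the constraints (\ref{eq:color}) destroys integrality, and the question is by how much they have to be relaxed. We say that a set $I$ \emph{rounds $x$ with loss $\kappa$} if
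\[
W_c(I)\geq W_c(x)-\kappa\qquad\text{for every class $c$}.
\]
The matroid constraints must hold exactly.

The best known special case is \emph{fair representation}. Here all weights are $1$, and in each matroid the ground set can be covered by $q$ independent sets. Then the vector with all entries $1/q$ lies in both polytopes. Aharoni, Berger, Kotlar and Ziv \cite{ABKZ} conjectured that some common independent set misses the fair share of each class by at most one element, that is,
\begin{equation}\label{eq:conj}
|I\cap E_c|\geq\lfloor |E_c|/q\rfloor-1\qquad\text{for every class $c$}.
\end{equation}
(The share has to be rounded down; see Remark \ref{rem:lower}.) To our knowledge, it was open whether (\ref{eq:conj}) holds with any absolute constant in place of $1$, even for matchings in bipartite graphs.

We show that (\ref{eq:conj}) holds with $2$ in place of $1$ for bipartite matchings and for all pairs of strongly base orderable matroids. This is a consequence of a rounding theorem that allows arbitrary weights and an arbitrary fractional point. For general matroids we obtain a loss that is logarithmic in the number of classes and independent of the number of elements.

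We do not prove (\ref{eq:conj}) itself, and for general matroids a constant bound remains open. Our theorems are existence statements. They bound the additive gap of the LP-relaxation, but they rely on a topological theorem and do not give a polynomial time rounding algorithm (see Remark \ref{rem:necklace}).

\subsection{Related Work}
Fair representation by independent sets was introduced by Aharoni et al.\ \cite{AAB}. They showed that a cycle with colored vertices has a stable set that contains at least $|V_c|/2-1$ vertices of every class $V_c$. They also treated perfect matchings of $K_{n,n}$ with at most three classes. Alishahi and Meunier \cite{AM} refined the result for paths: after one vertex of each class is deleted, the rest splits almost evenly into two stable sets. For two matroids, the conjecture above was proposed in \cite{ABKZ}, together with a slightly weaker bound for $m=2$. Alon \cite{Alon} proved a bound for $K_{n,n}$ in which the loss depends only on $m$.

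If every class asks for a single element, we are looking for a full rainbow matching. Hall's theorem for hypergraphs, due to Aharoni and Haxell \cite{AH}, yields one in a bipartite graph whenever $x(E_c)\geq2$ for all $c$. This is the case $q\cdot 2\leq|E_c|<q\cdot 3$ of (\ref{eq:conj}), and in this range it is stronger than our bound. When the classes are large, however, dividing them into small classes and applying this theorem loses a factor of two.

In optimization, the constraints (\ref{eq:color}) appear as budgets. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ} and Grandoni, Ravi, Singh and Zenklusen \cite{GRSZ} gave approximation schemes for a fixed number of budgets. The latter work has an additive loss that is quadratic in $m$. Two recent manuscripts, discussed in \cite[Section 1.2]{BKV}, reduce the loss to $7m/3$ for bipartite matchings and to $6m+3$ for two matroids.

The closest work is that of Balasubramanian, Kalyanasundaram and Velauthapillai \cite{BKV}. They round in polynomial time with loss $O(\log|E|)$, both for bipartite $b$-matchings and for two matroids. They fix one binary digit at a time and choose a stable set in a union of even cycles in each step, and they reduce the matroid case to a graph of maximum degree two. For a matrix scheduling problem, which is a special bipartite matching problem, they also show that the LP-relaxation distinguishes error $0$ from error at least $3$. They ask whether a similar statement holds for bipartite $b$-matchings and for two matroids, and whether one can go beyond bipartite graphs.

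\subsection{Our Contributions and Techniques}
(i) We first consider set families in which any two members differ along disjoint paths. For these we prove that loss $2$ is possible, and that this is optimal (Theorem \ref{thm:paths}). The proof combines a weighted form of the theorem of Alishahi and Meunier with repeated halving, as used in \cite{LSV,SW,BKV}.

(ii) For two strongly base orderable matroids we obtain a loss of less than $3$ (Theorem \ref{thm:sbo}). The obstacle is that common independent sets may differ along many cycles, and opening a cycle costs an element of some class. We pass to an extreme point and expand its basis determinant along the color rows. This shows that all cycles can be destroyed at once by deleting \emph{at most one element of each class}.

(iii) For two arbitrary matroids we obtain loss $12\lceil\log_2(m+1)\rceil+3$ (Theorem \ref{thm:general}). At an extreme point, all but $O(m)$ of the fractional elements are subject only to matching constraints. We separate the remaining part from the rest in such a way that it contains at most half of the colors, and we recurse on it.

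Finally, we use (ii) to obtain loss $6$ for $b$-matchings in general graphs and for stable sets in claw-free graphs (Theorem \ref{thm:cycles}).

\section{Fair Rounding for Families with Path Exchanges}\label{sec:paths}
This section makes no use of matroids. We write $A\triangle B$ for the symmetric difference of $A$ and $B$, and we regard a single vertex as a path.

\begin{definition}
Let $\F$ be a family of subsets of $E$. An \emph{exchange graph} for $A,B\in\F$ is a graph $H$ with vertex set $A\triangle B$ such that $(A\cap B)\cup S\in\F$ for every stable set $S$ of $H$. The family has \emph{path exchanges} if any two members have an exchange graph whose components are paths.
\end{definition}

\begin{theorem}\label{thm:paths}
If $\F$ has path exchanges, then every $x$ in the convex hull of $\F$ is rounded with loss $2$ by some member of $\F$.
\end{theorem}

The only topological tool we need is the following theorem of Hobby and Rice.

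\begin{lemma}[\cite{HR}]\label{lem:HR}
Let $g_1,\dots,g_m$ be integrable functions on $[0,n]$. There is a piecewise constant function $s:[0,n]\to\{-1,1\}$ with at most $m$ sign changes such that $\int_0^n s\,g_c=0$ for $c=1,\dots,m$.
\end{lemma}

The next lemma is a weighted form of the theorem in \cite{AM}. Lemma \ref{lem:HR} does not say where the sign changes occur. We use generic weights to force exactly one of them into each class.

\begin{lemma}\label{lem:stable}
Let $H$ be a graph whose components are paths. Let its vertices be partitioned into classes $V_1,\dots,V_m$ and have weights $w\in[0,1]^{V(H)}$. Then $H$ has a stable set $S$ with
\[
w(S\cap V_c)\geq\tfrac12\,w(V_c)-1\qquad\text{for all $c$}.
\]
\end{lemma}

\begin{proof}
We discard empty classes. Adding edges only makes the task harder, so we may assume that $H$ is one path $v_1,\dots,v_n$.

Call $w$ \emph{generic} if $\sum_{v\in V_c}\pm w_v\neq0$ for every class $c$ and every choice of signs. The generic vectors are dense in $[0,1]^{V(H)}$. The vectors for which the lemma holds form a closed set, because there are finitely many stable sets. Hence we may assume that $w$ is generic.

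We represent $v_i$ by the open interval $(i-1,i)$, which we call its \emph{cell}. Let $g_c$ be equal to $(-1)^iw_{v_i}$ on the cell of each $v_i\in V_c$, and zero elsewhere. Take $s$ from Lemma \ref{lem:HR} and put
\[
\sigma(v_i)=(-1)^i\int_{i-1}^{i}s\ \in[-1,1].
\]
Then
\begin{equation}\label{eq:balance}
\sum_{v\in V_c}\sigma(v)\,w_v=0\qquad\text{for all $c$}.
\end{equation}

If $s$ does not change sign inside the cell of $v$, then $\sigma(v)=\pm1$. So, by (\ref{eq:balance}) and genericity, every class $V_c$ contains a vertex $z_c$ whose cell contains a sign change. These $m$ cells are disjoint, and $s$ has at most $m$ sign changes. It follows that there are no other sign changes. In particular, there is none at an integer point.

Let $S^+$ and $S^-$ be the sets of vertices outside $\{z_1,\dots,z_m\}$ with $\sigma=1$ and $\sigma=-1$, respectively. If neither $v_i$ nor $v_{i+1}$ belongs to $\{z_1,\dots,z_m\}$, then $s$ is constant on $(i-1,i+1)$, and so $\sigma(v_i)=-\sigma(v_{i+1})$. Thus $S^+$ is stable. For every class we have
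\begin{align*}
w(S^+\cap V_c)+w(S^-\cap V_c)&=w(V_c)-w_{z_c},\\
w(S^+\cap V_c)-w(S^-\cap V_c)&=-\sigma(z_c)\,w_{z_c}\geq-w_{z_c},
\end{align*}
where the second line uses (\ref{eq:balance}). Adding the two lines gives $w(S^+\cap V_c)\geq\frac12w(V_c)-w_{z_c}$, and $w_{z_c}\leq1$.
\end{proof}

We state the halving argument for a general class of graphs, since it is needed again in Section \ref{sec:extension}.

\begin{lemma}\label{lem:merge}
Let $\mathcal{H}$ be a class of graphs that is closed under disjoint unions. Suppose that every graph in $\mathcal{H}$, with any partition of its vertices into classes $V_c$ and any weights in $[0,1]$, has a stable set $S$ with $w(S\cap V_c)\geq\frac12w(V_c)-\kappa$ for all $c$. If any two members of $\F$ have an exchange graph in $\mathcal{H}$, then every $x$ in the convex hull of $\F$ is rounded with loss $2\kappa$ by some member of $\F$.
\end{lemma}

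\begin{proof}
Consider a list $A_1,B_1,\dots,A_p,B_p$ of members of $\F$, with repetitions allowed. Let $H_i\in\mathcal{H}$ be an exchange graph for $A_i,B_i$, and let $H$ be the disjoint union of $H_1,\dots,H_p$. Each vertex of $H$ is a copy of an element of $E$, and it inherits the color and the weight of that element.

Apply the hypothesis once, to the whole graph $H$. Let $S_i$ be the part of the resulting stable set that lies in $H_i$. Then $I_i=(A_i\cap B_i)\cup S_i$ belongs to $\F$, and for every $c$,
\begin{align*}
\sum_{i=1}^pW_c(I_i)&\geq\sum_{i=1}^p\Big(W_c(A_i\cap B_i)+\tfrac12W_c(A_i\triangle B_i)\Big)-\kappa\\
&=\tfrac12\sum_{i=1}^p\big(W_c(A_i)+W_c(B_i)\big)-\kappa .
\end{align*}
So a list of $2p$ members can be replaced by a list of $p$ members, and the average of $W_c$ over the list drops by at most $\kappa/p$.

Let $x^t$ be the average of a list of $2^t$ members. We halve the list $t$ times and are left with one member. It rounds $x^t$ with loss
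\[
\kappa\big(2^{-(t-1)}+\dots+\tfrac12+1\big)\leq2\kappa .
\]
For $x$ in the convex hull of $\F$, the lists can be chosen so that $x^t\to x$ as $t\to\infty$. Since $\F$ is finite, the same member is obtained for infinitely many $t$. This member rounds $x$ with loss $2\kappa$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:paths}.}
Apply Lemma \ref{lem:merge} to the class of graphs whose components are paths. By Lemma \ref{lem:stable} we can take $\kappa=1$.\qed

\begin{remark}\label{rem:lower}
No loss smaller than $2$ can be guaranteed, even for matchings in a forest with unit weights.
\end{remark}

We use a known type of example, built from double stars (compare \cite{GRWW}). Fix $q\geq2$ and take $2q-2$ disjoint trees. Each tree has a central edge, and $q-1$ pendant edges at each end of the central edge. The pendant edges of one tree form a class, and all the central edges form one more class.

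The maximum degree is $q$, so the vector with all entries $1/q$ is a fractional matching. Every class has $2q-2$ edges and fractional weight $2-2/q$. A matching that meets all classes of pendant edges contains no central edge. Therefore every matching misses some class completely, and the loss is at least $2-2/q$.

The matchings of a forest have path exchanges: join two edges of $A\triangle B$ if they share an endpoint. So Theorem \ref{thm:paths} is tight. For $q\geq3$ the example also shows that (\ref{eq:conj}) is false without the floor.

\section{The Intersection of Two Strongly Base Orderable Matroids}\label{sec:sbo}
A matroid is \emph{strongly base orderable} if for any two bases $A,B$ there is a bijection $\varphi:A\to B$ such that $(A\setminus Y)\cup\varphi(Y)$ is a basis for every $Y\subseteq A$. All gammoids have this property, and hence all partition, laminar and transversal matroids have it \cite[Chapter 42]{Schrijver}. Our main result is the following.

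\begin{theorem}\label{thm:sbo}
Let $M_1,M_2$ be strongly base orderable, and let $x\in P(M_1)\cap P(M_2)$. There is a common independent set $I$ such that $W_c(I)>W_c(x)-3$ for every class $c$.
\end{theorem}

\subsection{Extreme Points with Prescribed Class Weights}
The lemma in this subsection holds for all matroids.

Suppose that $L_1$ and $L_2$ are matroids on a set $F$, and that each is written as a direct sum of matroids on nonempty sets, which we call its \emph{blocks}. The \emph{block graph} $\Gamma$ is the bipartite multigraph with one node for each block of $L_1$ and one node for each block of $L_2$. Each $e\in F$ is an edge of $\Gamma$, joining the two blocks that contain $e$. A block is \emph{plain} if it has two elements and rank one.

\begin{lemma}\label{lem:structure}
Let $M_1,M_2$ be arbitrary matroids, and let $x\in P(M_1)\cap P(M_2)$. There are disjoint sets $U,F\subseteq E$, matroids $L_1,L_2$ on $F$ that are divided into blocks, and a vector $y\in P(L_1)\cap P(L_2)$ with $0<y_e<1$ for all $e\in F$, such that the following hold.
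\begin{itemize}
\item[(a)] $W_c(U)+W_c(y)=W_c(x)$ for all $c$.
\item[(b)] Every block of $L_j$ is a minor of $M_j$. If $I$ is independent in $L_j$, then $U\cup I$ is independent in $M_j$.
\item[(c)] There is a set $D\subseteq F$, with at most one element of each class, such that $\Gamma-D$ is a forest.
\item[(d)] The sizes of the non-plain blocks of $L_1$ and $L_2$ add up to at most $6m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar y$ be a vertex of the polytope
\[
Q=\{z\in P(M_1)\cap P(M_2)\mid W_c(z)=W_c(x)\text{ for all }c\},
\]
which is nonempty since it contains $x$. Put $U=\{e\mid\bar y_e=1\}$ and $F=\{e\mid0<\bar y_e<1\}$, and let $y$ be the restriction of $\bar y$ to $F$. Then (a) holds.

The set $U$ is independent in both matroids. Let $N_j=(M_j|(U\cup F))/U$, and let $\rho_j$ be its rank function. For $S\subseteq F$ we have
\[
y(S)=\bar y(S\cup U)-|U|\leq r_j(S\cup U)-r_j(U)=\rho_j(S),
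\]
so $y\in P(N_j)$.

\emph{The blocks.} We use the standard uncrossing argument \cite{LRS}. Fix $j$, and call $T\subseteq F$ \emph{tight} if $y(T)=\rho_j(T)$. By submodularity, unions and intersections of tight sets are tight. Choose a maximal chain $\emptyset=T_0\subset T_1\subset\dots\subset T_k$ of tight sets, and define
\[
L_j=\bigoplus_{i=1}^k\,(N_j|T_i)/T_{i-1}\ \oplus\ N_j/T_k .
\]
We call the sets $T_i\setminus T_{i-1}$ \emph{tight blocks}. The set $R_j=F\setminus T_k$ is one further block if it is nonempty.

Independent sets of $L_j$ are independent in $N_j$, which gives (b). For $0\leq i\leq k$ and $S\subseteq F\setminus T_i$ we have
\[
y(S)=y(S\cup T_i)-\rho_j(T_i)\leq\rho_j(S\cup T_i)-\rho_j(T_i),
\]
and hence $y\in P(L_j)$.

Every tight set $T$ is a union of tight blocks. Indeed, the sets $T\cup T_k$ and $T_{i-1}\cup(T\cap T_i)$ are tight. By maximality of the chain, $T\subseteq T_k$, and $T$ contains either all or none of $T_i\setminus T_{i-1}$.

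\emph{The rank condition.} Consider two matrices whose columns are indexed by $F$. The rows of $X$ are the incidence vectors of the tight blocks of $L_1$ and $L_2$. The matrix $Y$ has one row for each class $c$, with entry $w_e$ for $e\in E_c\cap F$ and zeros elsewhere.

Suppose that $Xz=0$ and $Yz=0$. Then $z(T)=0$ for every set $T$ that is tight for $N_1$ or $N_2$. Since $y>0$, we get $y\pm\epsilon z\in P(N_1)\cap P(N_2)$ for small $\epsilon>0$. Therefore $\bar y\pm\epsilon z\in Q$, and $z=0$ because $\bar y$ is a vertex. Thus the matrix obtained by stacking $X$ and $Y$ has rank $|F|$.

\emph{Proof of (c).} Choose $|F|$ linearly independent rows of the stacked matrix. Let $X'$ and $Y'$ consist of the chosen rows of $X$ and of $Y$. We expand the nonzero determinant of this square matrix along the rows of $Y'$, using Laplace's formula. Some term of the expansion is nonzero. Hence there is a set $D\subseteq F$ such that the columns of $Y'$ indexed by $D$ form a nonsingular square matrix, and so do the columns of $X'$ indexed by $F\setminus D$.

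The column of $e\in E_c$ in $Y$ is zero outside row $c$. Two elements of one class therefore give dependent columns of $Y'$, and so $D$ has at most one element of each class.

Suppose that $\Gamma-D$ contains a cycle, possibly of length two. Since $\Gamma$ is bipartite, we can put $+1$ and $-1$ alternately on the edges of the cycle. The resulting vector is supported in $F\setminus D$ and sums to zero over every block. This contradicts the independence of the columns of $X'$ indexed by $F\setminus D$.

\emph{Proof of (d).} For a tight block $B$, the value $y(B)$ is equal to the rank of $B$, and so it is a positive integer. As all entries of $y$ are less than $1$, we have $|B|\geq2$, and $B$ is plain if $|B|=2$.

Let $t$ be the total number of tight blocks of $L_1$ and $L_2$. The rank condition gives $|F|\leq t+m$. Each element lies in one block of each matroid, so
\[
\sum_{B\text{ tight}}(|B|-2)+|R_1|+|R_2|=2|F|-2t\leq2m .
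\]
A non-plain block is either $R_1$, or $R_2$, or a tight block with $|B|\geq3$. In the last case $|B|\leq3(|B|-2)$. This proves (d).
\end{proof}

\subsection{Rounding on the Forest}
We now turn the forest in Lemma \ref{lem:structure}(c) into path exchanges. The following pairing of two independent sets goes back to Davies and McDiarmid \cite{DM}. We include a proof in the form that we need.

\begin{lemma}\label{lem:pair}
Let $N$ be a minor of a strongly base orderable matroid $M$, and let $A,B$ be independent in $N$. There is a collection of disjoint pairs, each with one element in $A\setminus B$ and one in $B\setminus A$, such that every subset of $A\cup B$ that contains no pair is independent in $N$.
\end{lemma}

\begin{proof}
There is a set $K$, disjoint from the ground set of $N$, such that a subset $S$ of this ground set is independent in $N$ exactly when $S\cup K$ is independent in $M$. Put $T=K\cup A\cup B$. Extend $K\cup A$ and $K\cup B$ to bases $A'$ and $B'$ of $M|T$, and let $Z$ be a basis of $M/T$. Then $A'\cup Z$ and $B'\cup Z$ are bases of $M$. Let $\varphi$ be a bijection between them as in the definition of strong base orderability.

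The map $\varphi$ fixes every common element $e$ of the two bases. Otherwise, replacing $\varphi^{-1}(e)$ by $e$ in $A'\cup Z$ would give a set that is too small to be a basis. Hence $\varphi$ maps $A'\setminus B'\subseteq A\setminus B$ onto $B'\setminus A'\subseteq B\setminus A$. We take the pairs $\{a,\varphi(a)\}$ for $a\in A'\setminus B'$.

Let $S\subseteq A\cup B$ contain no pair, and put $Y=\{a\in A'\setminus B'\mid\varphi(a)\in S\}$. Then $S\cap Y=\emptyset$, and $S\cup K$ is contained in the basis $((A'\cup Z)\setminus Y)\cup\varphi(Y)$ of $M$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:sbo}.}
Take $U,F,L_1,L_2,y$ and $D$ from Lemma \ref{lem:structure}. Let $\F$ be the family of common independent sets of $L_1$ and $L_2$ that avoid $D$.

We claim that $\F$ has path exchanges. Let $A,B\in\F$. For $j=1,2$, apply Lemma \ref{lem:pair} inside each block of $L_j$. This gives a matching $\pi_j$ on $A\triangle B$, each of whose pairs lies in a single block of $L_j$. Let $H$ be the simple graph on $A\triangle B$ with edge set $\pi_1\cup\pi_2$. If $S$ is stable in $H$, then $(A\cap B)\cup S$ contains no pair. It is then independent in every block of $L_1$ and of $L_2$, and so it belongs to $\F$. Thus $H$ is an exchange graph, and its maximum degree is at most two.

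Suppose that $H$ has a cycle $e_1,\dots,e_{2p}$. Its edges alternate between $\pi_1$ and $\pi_2$. So consecutive elements of the cycle share, alternately, a block of $L_1$ and a block of $L_2$. This means that the distinct edges $e_1,\dots,e_{2p}$ form a closed trail in $\Gamma-D$, which is impossible in a forest. The claim follows.

Let $y'$ be obtained from $y$ by setting the entries in $D$ to zero. By Edmonds' theorem, $y'$ lies in the convex hull of $\F$. The set $D$ has at most one element of each class and all entries of $y$ are less than $1$, so $W_c(y')>W_c(y)-1$ for all $c$. By Theorem \ref{thm:paths}, some $I'\in\F$ rounds $y'$ with loss $2$. The set $I=U\cup I'$ is independent in $M_1$ and $M_2$, and
\[
W_c(I)\geq W_c(U)+W_c(y')-2>W_c(U)+W_c(y)-3=W_c(x)-3 .
\]\qed

\medskip
The classes can be scaled separately. So the theorem also applies to arbitrary nonnegative weights, and then each class loses at most three times its own largest weight.

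\begin{corollary}\label{cor:fair}
Let $M_1,M_2$ be strongly base orderable, and suppose that in each of them $E$ can be covered by $q$ independent sets. For every partition $E_1,\dots,E_m$ of $E$ there is a common independent set $I$ with
\[
|I\cap E_c|\geq\lfloor|E_c|/q\rfloor-2\qquad\text{for all $c$}.
\]
In particular, a bipartite multigraph of maximum degree $q$ has such a matching, and $K_{q,q}$ has such a perfect matching.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:sbo} with unit weights and $x_e=1/q$. The integer $|I\cap E_c|$ is greater than $|E_c|/q-3$, which gives the bound. The matchings of a bipartite multigraph are the common independent sets of two partition matroids. In $K_{q,q}$, every matching extends to a perfect matching.
\end{proof}

The $b$-matchings of a bipartite multigraph are also the common independent sets of two partition matroids, and their LP-relaxation has polynomial size. We therefore get the following answer to the question in \cite{BKV} about $b$-matchings.

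\begin{corollary}
Consider a bipartite multigraph with degree bounds, edge colors, edge weights in $[0,1]$, and a requested weight for each color. By solving one linear program, we can correctly conclude either that no $b$-matching meets all requests, or that some $b$-matching meets every request with an error of less than $3$.
\end{corollary}

\begin{remark}\label{rem:necklace}
A polynomial time algorithm that finds a rounding with constant loss, even for matchings in a path, would split a necklace with $m$ colors fairly between two thieves using $O(m)$ cuts.
\end{remark}

To see this, take a necklace with $n$ beads, in which each color occurs an even number of times. Form a path with consecutive edges $a_1,b_1,\dots,a_n,b_n$. If bead $i$ has color $c$, put $a_i$ in class $(c,1)$ and $b_i$ in class $(c,2)$. Let $I$ be a matching that rounds the all-$\frac12$ vector with constant loss $\kappa$, for unit weights.

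Give bead $i$ to the first thief if $a_i\in I$, and to the second thief if $b_i\in I$. At most $2\kappa m$ beads are unassigned. The edges $b_i$ and $a_{i+1}$ are adjacent, so every change from the second thief to the first passes an unassigned bead. Hence there are $O(m)$ changes of owner. Each thief is within $\kappa$ of the fair share of every color, so assigning or moving $O(m)$ single beads completes a fair split. The best polynomial time bound linear in $m$ that we know is $O(m\log n)$ cuts, due to Alon and Graur \cite{AG}.

\section{The Intersection of Two Arbitrary Matroids}\label{sec:general}
Lemma \ref{lem:pair} fails for general matroids. However, by Lemma \ref{lem:structure}(d), most blocks are plain, and a plain block behaves like a vertex in a matching problem. We use this to prove the following result. Put $\ell(m)=\lceil\log_2(m+1)\rceil$, so that $\ell(0)=0$ and $\ell(m)=\ell(\lfloor m/2\rfloor)+1$ for $m\geq1$.

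\begin{theorem}\label{thm:general}
Let $M_1,M_2$ be arbitrary matroids, and let $x\in P(M_1)\cap P(M_2)$. Some common independent set rounds $x$ with loss $12\,\ell(m)+3$.
\end{theorem}

\subsection{Reduction to Bipartite Matching}
The non-plain blocks may be concentrated in a few classes, so we cannot simply delete their elements. Instead we walk away from each non-plain block until we meet a class that can still afford a deletion.

Let $\Gamma$ be the block graph from Lemma \ref{lem:structure}. Plain nodes have degree two. For each non-plain node and each edge incident with it, we define a \emph{walk}. It starts along this edge, continues through plain nodes, and ends on reaching a non-plain node. By Lemma \ref{lem:structure}(d), there are at most $6m$ walks. Algorithm \ref{alg:cut} uses them to divide $F$ into three sets.

\begin{algorithm}[!htbp]
\caption{Separating the non-plain blocks}\label{alg:cut}
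\begin{description}
\item[Input] The block graph $\Gamma$, whose edge set $F$ is colored with at most $m$ colors.
\item[Output] A partition of $F$ into a core $C$, a set $Z$ of deleted edges, and an outer part $O$.
\item[Description]\mbox{}
\begin{itemize}
\item[1.] Set $C:=\emptyset$ and $Z:=\emptyset$.
\item[2.] Take the walks one at a time. Examine the edges $e$ of the current walk in order:
\begin{itemize}
\item[a.] If $e\in Z$, stop this walk.
\item[b.] Otherwise, if $Z$ has fewer than $12$ edges of the color of $e$, add $e$ to $Z$ and stop this walk.
\item[c.] Otherwise, add $e$ to $C$ and go on to the next edge of the walk, if there is one.
\end{itemize}
\item[3.] Set $O:=F\setminus(C\cup Z)$.
\end{itemize}
\end{description}
\end{algorithm}

\begin{lemma}\label{lem:cut}
The sets $C,Z,O$ partition $F$, and they have the following properties.
\begin{itemize}
\item[(a)] $Z$ contains at most $12$ edges of each color.
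\item[(b)] At most $\lfloor m/2\rfloor$ colors occur in $C$.
\item[(c)] Every block that meets $O$ is plain and is disjoint from $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Property (a) holds by Step 2b. When an edge enters $C$, it is not in $Z$, and $Z$ already has $12$ edges of its color. So this edge never enters $Z$, and the three sets are disjoint.

Each walk adds at most one edge to $Z$, so $|Z|\leq6m$. Each color that occurs in $C$ has $12$ edges in $Z$. This gives (b).

Every edge at a non-plain node is the first edge of a walk, and so it lies in $C\cup Z$. Thus only plain blocks meet $O$. Now let a plain node be incident with an edge $e\in C$, and consider a walk that added $e$ to $C$. If the node comes before $e$ on this walk, then its other edge is the preceding edge of the walk, which lies in $C$. If the node comes after $e$, then its other edge is examined next, and it lies in $C\cup Z$. In both cases the node does not meet $O$.
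\end{proof}

\begin{lemma}\label{lem:reduce}
Let $M_1,M_2$ be arbitrary matroids whose ground set $E$ meets at most $m$ classes, and let $x\in P(M_1)\cap P(M_2)$. There are a set $U^*\subseteq E$, a bipartite multigraph $G$ whose edges are elements of $E\setminus U^*$, and a fractional matching $y^*$ of $G$, such that
\begin{itemize}
\item[(a)] $U^*\cup I$ is a common independent set for every matching $I$ of $G$;
\item[(b)] $W_c(U^*)+W_c(y^*)\geq W_c(x)-12\,\ell(m)$ for all $c$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $E$ is empty and there is nothing to prove. Let $m\geq1$. Take $U,F,L_1,L_2,y$ from Lemma \ref{lem:structure}, and take $C,Z,O$ from Algorithm \ref{alg:cut}.

Let $G_0$ be the subgraph of $\Gamma$ formed by the edges in $O$ and their endpoints. By Lemma \ref{lem:cut}(c), all its nodes are plain blocks. A plain block $B$ has $y(B)\leq1$, so the restriction $y|_O$ is a fractional matching of $G_0$. Moreover, $B$ has no loops because $y>0$, and so each of its two elements is independent on its own.

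By Lemma \ref{lem:cut}(b), we can apply the induction hypothesis to $L_1|C$, $L_2|C$ and $y|_C$, with $\lfloor m/2\rfloor$ in place of $m$. We obtain $U'$, $G'$ and $y'$. Put $U^*=U\cup U'$, let $G$ be the disjoint union of $G_0$ and $G'$, and let $y^*=y|_O+y'$.

Let $I$ be a matching of $G$. The set $U'\cup(I\cap C)$ is contained in $C$ and is independent in $L_j$. The set $I\cap O$ has at most one element in each block, and these blocks are plain and disjoint from $C$. As $L_j$ is the direct sum of its blocks, $U'\cup I$ is independent in $L_j$. Now (a) follows from Lemma \ref{lem:structure}(b).

For (b), note that $W_c(y|_Z)\leq12$ by Lemma \ref{lem:cut}(a). Therefore
\begin{align*}
W_c(U^*)+W_c(y^*)&\geq W_c(U)+W_c(y|_O)+W_c(y|_C)-12\,\ell(\lfloor m/2\rfloor)\\
&\geq W_c(U)+W_c(y)-12-12\,\ell(\lfloor m/2\rfloor)\\
&=W_c(x)-12\,\ell(m).\qedhere
\end{align*}
\end{proof}

\paragraph{Proof of Theorem \ref{thm:general}.}
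Take $U^*$, $G$ and $y^*$ from Lemma \ref{lem:reduce}. Theorem \ref{thm:sbo}, applied to the two partition matroids of $G$, gives a matching $I$ that rounds $y^*$ with loss $3$. Then $U^*\cup I$ is a common independent set, and it rounds $x$ with loss $12\,\ell(m)+3$.\qed

\medskip
In the setting of the conjecture (\ref{eq:conj}), we thus obtain $|I\cap E_c|\geq|E_c|/q-O(\log (m+1))$ for every pair of matroids.

\subsection{Extension}\label{sec:extension}
Theorem \ref{thm:sbo} also lets us allow even cycles in the exchange graphs of Section \ref{sec:paths}. This covers families that are not matroid intersections. As above, a $b$-matching uses each edge at most once.

\begin{theorem}\label{thm:cycles}
Suppose that any two members of $\F$ have a bipartite exchange graph of maximum degree at most two. Then every $x$ in the convex hull of $\F$ is rounded with loss $6$ by some member of $\F$. This applies to the $b$-matchings of any loopless multigraph, and to the stable sets of any claw-free graph.
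\end{theorem}

\begin{proof}
Let $\mathcal{H}$ be the class of disjoint unions of paths and even cycles. Every $H\in\mathcal{H}$ is the line graph of a bipartite graph $G$ of maximum degree at most two. The stable sets of $H$ are the matchings of $G$, and the all-$\frac12$ vector is a fractional matching of $G$. By Theorem \ref{thm:sbo}, the hypothesis of Lemma \ref{lem:merge} holds with $\kappa=3$. This proves the first statement.

Let $A,B$ be $b$-matchings. At each vertex $v$, form as many disjoint pairs as possible, each consisting of an edge of $A\setminus B$ and an edge of $B\setminus A$ incident with $v$. Every edge is paired at most once at each of its two ends. So the pairs define a bipartite graph $H$ on $A\triangle B$ of maximum degree at most two. If $S$ is stable in $H$, then the degree of $v$ in $(A\cap B)\cup S$ is at most the larger of its degrees in $A$ and in $B$. Hence $H$ is an exchange graph.

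Let $A,B$ be stable sets in a claw-free graph, and let $H$ be the subgraph induced by $A\triangle B$. It is bipartite, and a vertex of degree three in $H$ would be the center of a claw. No vertex of $A\cap B$ has a neighbor in $A\cup B$. So $H$ is an exchange graph of maximum degree at most two.
\end{proof}

Averaging the color classes of a proper coloring gives a point in the convex hull. Together with Vizing's theorem, this yields the following.

\begin{corollary}
For every partition $E_1,\dots,E_m$ of the edges of a simple graph with maximum degree $\Delta$, some matching has at least $|E_c|/(\Delta+1)-6$ edges in each $E_c$. For every partition $V_1,\dots,V_m$ of the vertices of a claw-free graph with chromatic number $\chi$, some stable set has at least $|V_c|/\chi-6$ vertices in each $V_c$.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AAB} R.~Aharoni, N.~Alon, E.~Berger, M.~Chudnovsky, D.~Kotlar, M.~Loebl and R.~Ziv. Fair representation by independent sets. In \emph{A Journey Through Discrete Mathematics}, pages 31--58. Springer, 2017.
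\bibitem{ABKZ} R.~Aharoni, E.~Berger, D.~Kotlar and R.~Ziv. Fair representation in the intersection of two matroids. \emph{Electronic Journal of Combinatorics}, 24(4), 2017.
\bibitem{AH} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \emph{Journal of Graph Theory}, 35:83--88, 2000.
\bibitem{AM} M.~Alishahi and F.~Meunier. Fair splitting of colored paths. \emph{Electronic Journal of Combinatorics}, 24(3), 2017.
\bibitem{Alon} N.~Alon. Problems and results in extremal combinatorics IV. Preprint, 2020.
\bibitem{AG} N.~Alon and A.~Graur. Efficient splitting of necklaces. In \emph{Proceedings of ICALP}, 2021.
\bibitem{BKV} S.~Balasubramanian, B.~Kalyanasundaram and M.~Velauthapillai. Achieving fairness with hard constraints in scheduling, matching, and matroid intersection. arXiv:2612.47190, 2026.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. In \emph{Proceedings of SODA}, 2011.
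\bibitem{DM} J.~Davies and C.~McDiarmid. Disjoint common transversals and exchange structures. \emph{Journal of the London Mathematical Society}, 14:55--62, 1976.
\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.
\bibitem{GRWW} P.~Gao, R.~Ramadurai, I.~M.~Wanless and N.~Wormald. Full rainbow matchings in graphs and hypergraphs. \emph{Combinatorics, Probability and Computing}, 30, 2021.
\bibitem{GRSZ} F.~Grandoni, R.~Ravi, M.~Singh and R.~Zenklusen. New approaches to multi-objective optimization. \emph{Mathematical Programming}, 146:525--554, 2014.
\bibitem{HR} C.~R.~Hobby and J.~R.~Rice. A moment problem in $L_1$ approximation. \emph{Proceedings of the American Mathematical Society}, 16:665--670, 1965.
\bibitem{LRS} L.~C.~Lau, R.~Ravi and M.~Singh. \emph{Iterative Methods in Combinatorial Optimization}. Cambridge University Press, 2011.
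\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics}, 7:151--160, 1986.
\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{SW} W.~Stromquist and D.~R.~Woodall. Sets on which several measures agree. \emph{Journal of Mathematical Analysis and Applications}, 108:241--248, 1985.
\end{thebibliography}

\end{document}
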